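\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Minimal $W^{s,\frac ns}$-harmonic maps by the direct method]{Minimal $W^{s,\frac ns}$-harmonic maps\\ by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ and $\n$ be closed manifolds, $n=\dim\Sigma$, and $s\in(0,1)$. Mazowiecka and Schikorra proved that the $W^{s,\frac ns}$-energy has a minimizer in every homotopy class of maps $\Sigma\to\n$ if $\pi_n(\n)=\{0\}$, and in a set of classes generating $\pi_n(\n)$ if $\Sigma=\Sp^n$. We give a short proof of this theorem.

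An elementary cutting construction shows that a minimizing sequence itself satisfies a hole-filling inequality, up to an error which tends to zero. This one inequality keeps the limit in the right homotopy class and makes it H\"older continuous. The proof uses no approximating energies, no Euler--Lagrange equation, and no removal of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformally invariant energy need not attain its infimum in a given homotopy class, because a minimizing sequence can move its topology into smaller and smaller balls. For the Dirichlet energy of maps from a surface into a closed manifold $\n$, Sacks and Uhlenbeck \cite{SaU} showed that minimizers nevertheless exist in all classes if $\pi_2(\n)=\{0\}$, and in enough classes to generate $\pi_2(\n)$ if the surface is a sphere. This paper concerns the fractional version of their theorem.

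In what follows $\Sigma\subset\R^L$ is a smooth closed Riemannian manifold of dimension $n\ge1$, and $\n\subset\R^M$ is a smooth, closed, connected manifold. We fix $s\in(0,1)$, put $p\coloneqq\frac ns>n$, and consider the energy
\[
 E(u)\coloneqq\int_\Sigma\int_\Sigma\frac{|u(x)-u(y)|^{p}}{|x-y|^{2n}}\dif x\dif y .
\]
A \emph{minimizer} in a free homotopy class $\Gamma\subset C^0(\Sigma,\n)$, or minimizing $W^{s,\frac ns}$-harmonic map, is a map $u\in\Gamma$ with $E(u)=\#\Gamma\coloneqq\inf_\Gamma E$. Admitting discontinuous Sobolev maps as competitors does not change $\#\Gamma$, see Section~\ref{s:prelim}. We prove the following.

\begin{theorem}[Mazowiecka and Schikorra]\label{th:main}
Let $n\ge1$ and $s\in(0,1)$.
\begin{enumerate}
\item If $\pi_n(\n)=\{0\}$, then every homotopy class in $C^0(\Sigma,\n)$ contains a H\"older continuous minimizer.
\item If $\Sigma=\Sp^n$, then $\pi_n(\n)$ is generated by those of its elements whose free homotopy class contains a H\"older continuous minimizer.
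\end{enumerate}
\end{theorem}

Part (2) allows $n=1$ and any fundamental group. Thus Theorem~\ref{th:main} contains all three parts of \cite[Theorem~1.2]{MS}, as well as \cite[Theorem~7.1]{MS}. The assumption $\frac ns\ge2$ made there plays no role in our argument; for later work on the remaining one-dimensional cases see the footnote to \cite[Theorem~1.1]{MS2}.

\subsection*{Outline and strategy of the proof}
The proof in \cite{MS} minimizes the $W^{t,\frac ns}$-energy for $t>s$ and lets $t\to s$. This requires higher differentiability estimates which are uniform in $t$, a removability theorem for point singularities, a balanced energy estimate, and a splitting of the energy at a blow-up point. We need none of these results, and we do not reprove them.

Instead we work with a minimizing sequence for $E$ itself, and with the measures
\[
 \mu_u(D)\coloneqq\int_D\int_\Sigma\frac{|u(x)-u(y)|^{p}}{|x-y|^{2n}}\dif x\dif y,\qquad D\subset\Sigma,
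\]
of total mass $E(u)$. In Section~\ref{s:cut} we cut a map $u$ along an annulus $A=B(a,5r)\setminus B(a,r)$ of small measure into an inner and an outer map, at an energy cost of $C\mu_u(A)$. If $u$ is admissible for a minimization problem with infimum $m$, and so is the outer map, then comparison gives
\begin{equation}\label{eq:intro}
 \mu_u(B(a,r))\le C\mu_u(A)+\big(E(u)-m\big).
\end{equation}
In Section~\ref{s:compact} we iterate \eqref{eq:intro} to get $\mu_u(B(a,r))\le Cr^\alpha+(E(u)-m)$. Along a minimizing sequence this excludes concentration and yields H\"older continuity of the limit at the same time.

If $\pi_n(\n)=\{0\}$, the outer map is always homotopic to $u$, and Theorem~\ref{th:main}~(1) follows (Section~\ref{s:trivial}). For Theorem~\ref{th:main}~(2) we do not fix a homotopy class, but minimize among all maps outside a given subgroup of $\pi_n(\n)$. Then at least one of the two pieces is admissible. After a M\"obius transformation no small ball carries more than half of the energy, and so either piece gives \eqref{eq:intro} (Section~\ref{s:sphere}).

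\subsection*{Remarks on earlier work}
For local conformally invariant energies, the direct method in homotopy classes was carried out by Duzaar and Kuwert \cite{DK}, and recently for surfaces in metric spaces by Meier, Vikman, and Wenger \cite{MVW}. Homotopy decompositions under a fractional energy bound are due to Kuwert \cite{K}, M\"uller \cite{Mu}, and Van~Schaftingen \cite{VS}. Mazowiecka and Schikorra remark in \cite[Section~3]{MS2} that the methods of \cite{DK} should apply to $E$. The later existence results for $E$ in \cite{MS2,DGM} rest on \cite{MS}, and we know of no other proof of Theorem~\ref{th:main}.

The ingredients of our proof have the following origins. Hole filling is due to Widman \cite{W}. It is applied to the measure $\mu_u$ of an exact minimizer in \cite[Section~3.1]{MS}, which is the argument closest to ours; the competitor there is built by slicing and a Luckhaus-type lemma. We use instead averages over balls of variable radius followed by projection, a device from \cite{ScU}, see also \cite{BPVS}. Small mean oscillation is used to control homotopy classes as in \cite{BN}. The normalization by a concentration function is that of Lions \cite{L}. Minimizing outside an invariant subgroup follows the treatment of the sphere theorem by Meeks and Yau \cite{MY}. What we add is the two-sided cutting estimate of Theorem~\ref{th:cut} and its application to almost minimizers, which makes an analysis of bubbles unnecessary.

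\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\Sigma$, $\n$, and $s$, and $u\sim v$ if $u$ and $v$ are freely homotopic. The mean value of $u$ over $D$ is $(u)_D=\fint_Du$. The geodesic distance on $\Sigma$ is $d$, open geodesic balls are $B(a,r)$, and
\[
 A(a,r)\coloneqq B(a,5r)\setminus B(a,r).
\]
The Euclidean distance $|x-y|$ is comparable to $\min\{d(x,y),1\}$. Outside Section~\ref{s:sphere} it could be replaced in the definition of $E$ by any comparable distance. We fix $r_0>0$ such that normal coordinates on the balls $B(a,10r_0)$ are bi-Lipschitz charts, uniformly in $a\in\Sigma$.

\section{Preliminaries on mean values and homotopy}\label{s:prelim}

Everything in this section is standard.

There is $\kappa>0$ such that the nearest point projection $\pi_\n$ onto $\n$ is well defined and Lipschitz on
\[
 \n_\kappa\coloneqq\{\xi\in\R^M\colon\dist(\xi,\n)\le\kappa\}.
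\]
If $u\colon\Sigma\to\n$ is measurable and $D\subset\Sigma$ satisfies $0<(\diam D)^n\lesssim|D|$, then by H\"older's inequality
\begin{equation}\label{eq:osc}
 \dist\big((u)_D,\n\big)\le\fint_D\fint_D|u(x)-u(y)|\dif x\dif y
 \le\Big(\frac{(\diam D)^{2n}}{|D|^2}\,\mu_u(D)\Big)^{\frac1p}\lesssim\mu_u(D)^{\frac1p}.
\end{equation}
Up to the constant, the same holds for means taken with respect to Lebesgue measure in normal coordinates.

We use two textbook theorems, each applied in charts.
\begin{itemize}
\item (Rellich, \cite[Theorem~7.1]{DNPV}.) A sequence of maps $\Sigma\to\n$ with bounded energy has a subsequence which converges in $L^1$ and almost everywhere.
\item (Campanato, \cite[Chapter~III, Theorem~1.2]{G}.) Let $\beta\in(0,1)$ and $u\in L^\infty(\Sigma,\R^M)$. If $r^{-\beta}\fint_{B(a,r)}|u-(u)_{B(a,r)}|$ is bounded uniformly in $a\in\Sigma$ and small $r>0$, then $u$ has a $C^{0,\beta}$ representative.
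\end{itemize}

Every homotopy class $\Gamma$ contains smooth maps, and these have finite energy because $p>n$. Hence $\#\Gamma<\infty$. A possibly discontinuous map $v\in W^{s,p}(\Sigma,\n)$ is assigned to $\Gamma$ if it is a $W^{s,p}$-limit of smooth maps in $\Gamma$, see \cite{BN} or \cite[Section~2]{MS}. Since $E$ is continuous on $W^{s,p}$, such a map has $E(v)\ge\#\Gamma$. So a minimizer in our sense also minimizes among all Sobolev maps in its class, and we may work with continuous maps throughout.

A subgroup $G\subset\pi_n(\n)$ is \emph{invariant} if it is preserved by the action of $\pi_1(\n)$; for $n=1$ this means that $G$ is normal. Such a subgroup is defined at every base point, independently of a choice of path. The free homotopy classes of maps $\Sp^n\to\n$ are the orbits of this action \cite[Sections~4.1 and~4.A]{H}. Therefore, for $u\in C^0(\Sp^n,\n)$ and invariant $G$, the statement $[u]\in G$ is meaningful and depends only on the free homotopy class of $u$.

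\section{Cutting a map along an annulus}\label{s:cut}

All the competitors we need come from the following theorem. It is essential that $\mu_u(D_i)$ appears in \eqref{eq:cut} with coefficient one.

\begin{theorem}\label{th:cut}
There are $\varepsilon_0,C_0>0$, depending only on $\Sigma$, $\n$, and $s$, with the following property. Let $u\in C^0(\Sigma,\n)$ have finite energy, let $a\in\Sigma$ and $0<r\le r_0$, and set
\[
 D_1\coloneqq B(a,r),\qquad A\coloneqq A(a,r),\qquad D_2\coloneqq\Sigma\setminus B(a,5r).
\]
If $\mu_u(A)\le\varepsilon_0$, then there are $v_1,v_2\in C^0(\Sigma,\n)$ and $b\in\n$ such that
\begin{enumerate}
\item $v_1\equiv b$ outside $B(a,3r)$, and $v_2\equiv b$ in $B(a,3r)$;
\item $u$ is homotopic to the map which equals $v_1$ in $B(a,3r)$ and $v_2$ outside $B(a,3r)$;
\item for $i=1,2$ we have $v_i=u$ on $D_i$ and
\begin{equation}\label{eq:cut}
 E(v_i)\le\mu_u(D_i)+C_0\,\mu_u(A).
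\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We first average $u$ so that it becomes almost constant on the middle annulus
\[
 A'\coloneqq\{x\in\Sigma\colon 2r\le d(x,a)\le4r\},
\]
and then we use cutoff functions.

\textsc{Step 1. Averaging.}
In normal coordinates centered at $a$, set
\[
 \rho(x)\coloneqq\tfrac12\dist(x,\R^n\setminus A),\qquad\Phi_z(x)\coloneqq x+\rho(x)z\quad\text{for }z\in\R^n,\ |z|\le1 .
\]
As $\rho$ is $\frac12$-Lipschitz, $\Phi_z$ is a bijection of $\R^n$ with bi-Lipschitz constant at most $2$. It fixes every point outside $A$, so it maps $A$ onto $A$. Extended by the identity, it becomes a bi-Lipschitz map of $\Sigma$ onto itself, with a constant depending only on $\Sigma$. Define
\[
 U_t(x)\coloneqq\fint_{|z|<1}u(\Phi_{tz}(x))\dif z\quad\text{for }t\in[0,1],\ x\in\Sigma,\qquad U\coloneqq U_1 .
\]
Then $U_t(x)$ is continuous in $(t,x)$, $U_0=u$, and $U_t=u$ outside $A$. Jensen's inequality and the change of variables $(x,y)\mapsto(\Phi_z(x),\Phi_z(y))$ give
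\begin{equation}\label{eq:muU}
 \mu_U(A)\le\fint_{|z|<1}\mu_{u\circ\Phi_z}(A)\dif z\lesssim\mu_u(A).
\end{equation}
If $t\rho(x)=0$, then $U_t(x)=u(x)$. Otherwise $U_t(x)$ is the mean of $u$ over the coordinate ball with center $x$ and radius $t\rho(x)$, which lies in $A$. So by \eqref{eq:osc},
\begin{equation}\label{eq:near}
 \dist(U_t(x),\n)\lesssim\mu_u(A)^{\frac1p}\qquad\text{for all }t\in[0,1],\ x\in\Sigma .
\end{equation}
On $A'$ we have $\rho\ge\frac r2$, so there $U$ is a mean over a ball of measure comparable to $|A|$. Applying \eqref{eq:osc} with $D=A$ we find
\begin{equation}\label{eq:flat}
 |U(x)-U(x')|\lesssim\fint_A\fint_A|u(y)-u(y')|\dif y\dif y'\lesssim\mu_u(A)^{\frac1p}\qquad\text{for all }x,x'\in A'.
\end{equation}
This does not require $A$ to be connected, so the case $n=1$ is included.

\textsc{Step 2. The maps $v_1$ and $v_2$.}
Let $q\coloneqq(U)_{A'}$. By \eqref{eq:near} and \eqref{eq:flat} we can choose $\varepsilon_0$ so small that $\n_\kappa$ contains all values $U_t(x)$, and also the segment from $q$ to $U(x)$ for every $x\in A'$. Consequently,
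\[
 P[\eta]\coloneqq\pi_\n\big(q+\eta\,(U-q)\big)\in C^0(\Sigma,\n)
\]
is defined for every continuous $\eta\colon\Sigma\to[0,1]$ which takes only the values $0$ and $1$ outside $A'$. Put
\[
 \eta_1(x)\coloneqq\min\Big\{1,\Big(3-\frac{d(x,a)}r\Big)_+\Big\},\qquad
 \eta_2(x)\coloneqq\min\Big\{1,\Big(\frac{d(x,a)}r-3\Big)_+\Big\},
\]
and let $v_i\coloneqq P[\eta_i]$ and $b\coloneqq\pi_\n(q)$. Then (1) holds, and $v_i=u$ on $D_i$. The map described in (2) is $P[\eta_1+\eta_2]$. Since $\eta_1+\eta_2=1$ outside $A'$, we may deform this function linearly to $1$. Thus
\[
 P[\eta_1+\eta_2]\sim P[1]=\pi_\n\circ U_1\sim\pi_\n\circ U_0=u,
\]
which is (2).

\textsc{Step 3. The energy estimate.}
Fix $i$ and write $\eta=\eta_i$. The pairs $(x,y)\in D_i\times D_i$ contribute at most $\mu_u(D_i)$ to $E(v_i)$. It remains to bound the contribution of the other pairs by a multiple of $\mu_u(A)$. By symmetry it suffices to consider those with $\eta(x)\le\eta(y)$. Since $\pi_\n$ is Lipschitz,
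\[
 |v_i(x)-v_i(y)|\lesssim\eta(x)\,|U(x)-U(y)|+|\eta(x)-\eta(y)|\,|U(y)-q| .
\]
If $\eta(x)>0$, then both $x$ and $y$ lie in $D_i\cup A$. As they are not both in $D_i$, one of them lies in $A$. Hence
\begin{equation}\label{eq:split}
 E(v_i)-\mu_u(D_i)\lesssim\mu_U(A)+\int_\Sigma|U(y)-q|^p\,h(y)\dif y,
\end{equation}
where
\[
 h(y)\coloneqq\int_\Sigma\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{2n}}\dif x .
\]
We claim that
\begin{equation}\label{eq:h}
 h(y)\lesssim\frac{r^n}{|y-w|^{2n}}\qquad\text{for all }y\in\Sigma,\ w\in A'.
\end{equation}
If $y\in B(a,5r)$, then $|y-w|\lesssim r$, while $p>n$ gives
\[
 h(y)\lesssim\int_\Sigma\frac{\min\{1,|x-y|/r\}^p}{|x-y|^{2n}}\dif x\lesssim r^{-n}.
\]
If $y\notin B(a,5r)$, then only points $x\in B(a,4r)$ contribute to $h(y)$. They satisfy $|x-w|\lesssim r\lesssim|x-y|$, and therefore $|y-w|\lesssim|x-y|$. In both cases \eqref{eq:h} follows.

By Jensen's inequality, $|U(y)-q|^p\lesssim r^{-n}\int_{A'}|U(y)-U(w)|^p\dif w$. Together with \eqref{eq:h} this yields
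\[
 \int_\Sigma|U(y)-q|^p\,h(y)\dif y\lesssim\int_{A'}\int_\Sigma\frac{|U(y)-U(w)|^p}{|y-w|^{2n}}\dif y\dif w\le\mu_U(A).
\]
Now \eqref{eq:cut} follows from \eqref{eq:split} and \eqref{eq:muU}.
\end{proof}

\section{Compactness and regularity for almost minimizers}\label{s:compact}

Here we show that an inequality of the form \eqref{eq:intro} is all that the direct method needs.

\begin{theorem}\label{th:compact}
Let $u_k\in C^0(\Sigma,\n)$ satisfy $E(u_k)\le\Lambda<\infty$. Assume that there are $K,\varepsilon>0$, $r_1\in(0,r_0]$, and $0\le\delta_k\to0$ such that for all $k$, all $a\in\Sigma$, and all $r\in(0,r_1]$,
\begin{equation}\label{eq:cacc}
 \mu_{u_k}(B(a,r))\le K\mu_{u_k}(A(a,r))+\delta_k\qquad\text{whenever }\mu_{u_k}(A(a,r))\le\varepsilon .
\end{equation}
Then, after passing to a subsequence, $u_k$ converges almost everywhere to a H\"older continuous map $u\colon\Sigma\to\n$ such that $E(u)\le\liminf_kE(u_k)$ and $u\sim u_k$ for all large $k$.
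\end{theorem}

\begin{proof}
\textsc{Step 1. Hole filling.}
We may assume $K\ge\max\{1,\Lambda/\varepsilon\}$. Then the inequality in \eqref{eq:cacc} also holds if $\mu_{u_k}(A(a,r))>\varepsilon$, because its left-hand side is at most $\Lambda$. Adding $K\mu_{u_k}(B(a,r))$ to both sides and rearranging, we get
\[
 \mu_{u_k}(B(a,r))-\delta_k\le\frac K{K+1}\Big(\mu_{u_k}(B(a,5r))-\delta_k\Big)\qquad\text{for all }r\le r_1 .
\]
Define $\alpha\in(0,1)$ by $5^{-\alpha}=\frac K{K+1}$. Iterating until the radius exceeds $r_1$ gives
\begin{equation}\label{eq:decay}
 \mu_{u_k}(B(a,r))\le\Lambda\,(r/r_1)^\alpha+\delta_k\qquad\text{for all }a\in\Sigma,\ r\le r_1 .
\end{equation}

\textsc{Step 2. The limit.}
By Rellich's theorem we may assume that $u_k\to u$ in $L^1$ and almost everywhere. Fatou's lemma gives $E(u)\le\liminf_kE(u_k)$ and, by \eqref{eq:decay},
\begin{equation}\label{eq:decaylimit}
 \mu_u(B(a,r))\le\Lambda\,(r/r_1)^\alpha\qquad\text{for all }a\in\Sigma,\ r\le r_1 .
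\end{equation}
By \eqref{eq:osc} and Campanato's theorem, $u\in C^{0,\alpha/p}(\Sigma,\n)$.

\textsc{Step 3. The homotopy class.}
For a continuous map $f$ write $f^t(x)\coloneqq(f)_{B(x,t)}$ and $f^0\coloneqq f$. This is continuous in $(t,x)\in[0,r_1]\times\Sigma$. By \eqref{eq:osc}, \eqref{eq:decay}, and \eqref{eq:decaylimit}, there is $\tau\in(0,r_1]$ such that $u^t$ and $u_k^t$ take values within $\frac\kappa2$ of $\n$ for all $t\le\tau$ and all large $k$. For large $k$ we also have $\|u_k^\tau-u^\tau\|_{L^\infty}\le\frac\kappa2$, since $u_k\to u$ in $L^1$.

Now deform $u_k$ to $u_k^\tau$ through the maps $u_k^t$, then linearly to $u^\tau$, and then to $u$ through the maps $u^t$. This homotopy stays in $\n_\kappa$. Composing it with $\pi_\n$ shows that $u_k\sim u$.
\end{proof}

\section{Existence of minimizers if \texorpdfstring{$\pi_n(\n)=\{0\}$}{pi\_n(N)=0}}\label{s:trivial}

\begin{proof}[Proof of Theorem~\ref{th:main}~(1)]
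Let $\Gamma$ be a homotopy class, and choose $u_k\in\Gamma$ of finite energy with $\delta_k\coloneqq E(u_k)-\#\Gamma\to0$. Suppose that $r\le r_0$ and $\mu_{u_k}(A(a,r))\le\varepsilon_0$, and apply Theorem~\ref{th:cut} to $u_k$.

The outer map $v_2$ agrees with $u_k$ outside $B\coloneqq B(a,5r)$. Consider the map on $\partial(\overline B\times[0,1])\cong\Sp^n$ which equals $v_2$ on the top, and $u_k$ on the bottom and on the side. Since $\pi_n(\n)=\{0\}$, it extends continuously to $\overline B\times[0,1]$. Hence $v_2\in\Gamma$, and \eqref{eq:cut} gives
\[
 \#\Gamma\le E(v_2)\le E(u_k)-\mu_{u_k}(B(a,r))+C_0\,\mu_{u_k}(A(a,r)).
\]
This is \eqref{eq:cacc}. Theorem~\ref{th:compact} provides a H\"older continuous map $u\in\Gamma$ with $E(u)\le\#\Gamma$.
\end{proof}

\section{Existence of minimizers on \texorpdfstring{$\Sp^n$}{the sphere} if \texorpdfstring{$\pi_n(\n)\neq\{0\}$}{pi\_n(N) is nontrivial}}\label{s:sphere}

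From now on $\Sigma$ is the unit sphere $\Sp^n\subset\R^{n+1}$. We deduce Theorem~\ref{th:main}~(2) from the following statement.

\begin{theorem}\label{th:subgroup}
Let $G\subsetneq\pi_n(\n)$ be an invariant subgroup. Then the infimum of $E$ over
\[
 \mathcal F_G\coloneqq\{u\in C^0(\Sp^n,\n)\colon[u]\notin G\}
\]
is attained by a H\"older continuous map.
\end{theorem}

For example, the choice $G=\{0\}$ gives a map of least energy among all maps which are not homotopic to a constant. Conformal invariance enters the proof only through the next lemma.

\begin{lemma}\label{la:normalize}
There is $r_1\in(0,r_0]$ such that every $u\in C^0(\Sp^n,\n)$ with $0<E(u)<\infty$ is homotopic to a map $\tilde u$ with $E(\tilde u)=E(u)$ and
\[
 \mu_{\tilde u}(B(a,r_1))\le\tfrac12E(u)\qquad\text{for all }a\in\Sp^n .
\]
\end{lemma}

\begin{proof}
The inverse stereographic projection $\psi\colon\R^n\to\Sp^n$ has Jacobian $\lambda^n$ and satisfies $|\psi(x)-\psi(y)|^2=\lambda(x)\lambda(y)|x-y|^2$, where $\lambda(x)=\frac2{1+|x|^2}$. So it preserves the measure $|x-y|^{-2n}\dif x\dif y$, and we may compute $E$ and $\mu_u$ on $\R^n\cup\{\infty\}$. The maps $T(x)=x_0+Rx$ with $R>0$ preserve this measure too, and they are homotopic to the identity of the sphere. Thus
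\[
 u\circ T\sim u\qquad\text{and}\qquad\mu_{u\circ T}(D)=\mu_u(T(D)).
\]

Let $R_*$ be the infimum of the radii of the Euclidean balls whose $\mu_u$-measure is at least $\frac12E(u)$. Since $\mu_u$ is finite, nonzero, and absolutely continuous, $0<R_*<\infty$. Pick such a ball with center $x_0$ and radius $R<2R_*$, and let $\tilde u\coloneqq u\circ T$. Then the set $\{|x|>1\}\cup\{\infty\}$ and all open Euclidean balls of radius $\frac12$ have $\mu_{\tilde u}$-measure at most $\frac12E(u)$. These sets form an open cover of $\Sp^n$ which does not depend on $u$. By Lebesgue's number lemma we can choose $r_1$ so that each $B(a,r_1)$ lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subgroup}]
The set $\mathcal F_G$ is a nonempty union of homotopy classes and contains no constant map. Let $m\coloneqq\inf_{\mathcal F_G}E$, and choose $u_k\in\mathcal F_G$ of finite energy with $\delta_k\coloneqq E(u_k)-m\to0$. The class of $u_k$ may depend on $k$. By Lemma~\ref{la:normalize} we may assume that
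\begin{equation}\label{eq:half}
 \mu_{u_k}(B(a,r))\le E(u_k)-\mu_{u_k}(B(a,r))\qquad\text{for all }a\in\Sp^n,\ r\le r_1 .
\end{equation}

Suppose that $r\le r_1$ and $\mu_{u_k}(A(a,r))\le\varepsilon_0$, and apply Theorem~\ref{th:cut} to $u_k$. From \eqref{eq:cut}, using \eqref{eq:half} when $i=1$, we obtain
\begin{equation}\label{eq:both}
 E(v_i)\le E(u_k)-\mu_{u_k}(B(a,r))+C_0\,\mu_{u_k}(A(a,r))\qquad\text{for both }i=1,2 .
\end{equation}
Take a base point on $\partial B(a,3r)$. By the definition of the group law, the map in Theorem~\ref{th:cut}~(2) represents the product of $[v_1]$ and $[v_2]$ in $\pi_n(\n,b)$, in some order if $n=1$. This map is homotopic to $u_k$, so the product is not in $G$. Hence at least one of $v_1$, $v_2$ belongs to $\mathcal F_G$, and its energy is at least $m$. With \eqref{eq:both} this proves \eqref{eq:cacc}.

Theorem~\ref{th:compact} now gives a H\"older continuous map $u$ with $E(u)\le m$ which is homotopic to some $u_k$. In particular $u\in\mathcal F_G$.
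\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~(2)]
Let $G$ be the subgroup generated by the elements of $\pi_n(\n)$ whose free homotopy class contains a H\"older continuous minimizer. It is invariant, because $\pi_1(\n)$ acts by automorphisms which preserve free homotopy classes. Suppose that $G\ne\pi_n(\n)$, and let $u\in\mathcal F_G$ be the map from Theorem~\ref{th:subgroup}. The whole homotopy class of $u$ lies in $\mathcal F_G$, so $u$ is a H\"older continuous minimizer in that class. Thus $[u]\in G$, a contradiction.
\end{proof}

\begin{remark}
The same argument gives the splitting alternative of \cite[Lemma~7.7]{MS}, which was not needed above. Namely, if a class $\Gamma\subset C^0(\Sp^n,\n)$ contains no minimizer, then for every $\sigma>0$ it is represented by a product of two nontrivial elements of $\pi_n(\n)$ whose free homotopy classes satisfy $\#\Gamma_1+\#\Gamma_2\le\#\Gamma+\sigma$.

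Indeed, assume that this fails for some $\sigma$. Take a minimizing sequence $u_k\in\Gamma$ satisfying \eqref{eq:half} and $E(u_k)\le\#\Gamma+\frac\sigma2$. If $r\le r_1$ and $\mu_{u_k}(A(a,r))\le\varepsilon\coloneqq\min\{\varepsilon_0,\frac\sigma{4C_0}\}$, then \eqref{eq:cut} gives $E(v_1)+E(v_2)\le\#\Gamma+\sigma$. So one of $v_1$, $v_2$ is homotopic to a constant, and the other lies in $\Gamma$. Then \eqref{eq:both} implies \eqref{eq:cacc}, and Theorem~\ref{th:compact} produces a minimizer in $\Gamma$.
\end{remark}

\end{document}
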